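\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem*{defn*}{Definition}
\newcommand{\p}{\mathfrak p}
\newcommand{\PP}{\mathfrak P}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\Fr}{\mathrm{Fr}}

\title[Preimage trees modulo primes]{Survival asymptotics for preimage trees modulo primes, and prime divisors of quadratic sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the iterated preimages of a point $\alpha$ under a quadratic polynomial $f$, modulo a varying prime, as a critical branching process. The critical orbit of $f$ is assumed to be infinite, and the number of irreducible factors of $f^n(X)-\alpha$ to be bounded.

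We prove that the proportion of primes up to $x$ for which the process survives $n$ generations has order $1/n$, uniformly in the following ranges.

{\bf (i) Unconditional case:} $n\le\kappa\log\log x$.

{\bf (ii) Under GRH:} $n\le\kappa\log x$.

Consequently, $O(x/(\log x\log\log x))$ primes up to $x$ divide a term of Sylvester's sequence $2,3,7,43,\dots$. Odoni's bound of 1985 has $\log\log\log x$ in place of $\log\log x$. Under GRH the count is $O(x/(\log x)^2)$, so the reciprocals of these primes have a finite sum. The same bounds hold for all sequences $f^j(a_0)-\alpha$ with $f=X^2+c$, where $a_0,\alpha,c$ are integers and $c\ne0,-1,-2$.

The proof turns a spine decomposition into a sieve. It does not require the Galois groups of the iterates to be known.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Model}
We consider a branching process whose only source of randomness is the choice of a prime. Fix a number field $K$, a quadratic polynomial $f\in K[X]$ and a point $\alpha\in K$. Write $f^n$ for the $n$th iterate. We discard the finitely many primes of $K$ which divide $2$, or at which $\alpha$ is not integral, or at which $f$ does not reduce to a quadratic polynomial.

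Given any other prime $\p$, place one particle at $\alpha$ in the residue field $\mathbb F_\p$. A particle at $z$ evolves as follows.
\begin{enumerate}
\item If $f(y)=z$ has no solution in $\mathbb F_\p$, the particle dies.
\item Otherwise it is replaced by one particle at each solution. There are two of them, unless $z$ is the critical value.
\end{enumerate}
Generation $n$ thus consists of the roots of $f^n(X)-\alpha$ in $\mathbb F_\p$. The following is assumed unless we say otherwise.

\begin{assumption}[Wandering critical point; eventual stability]\label{ass}
The critical point of $f$ has an infinite forward orbit. The number of irreducible factors of $f^n(X)-\alpha$ over $K$, counted with multiplicity, is bounded in $n$.
\end{assumption}

The second condition is conjectured to hold whenever $\alpha$ is not periodic \cite{JL}.

The norm of $\p$ is written $N\p$, and GRH means the Riemann hypothesis for all Dedekind zeta functions. Constants, including those in $O(\cdot)$ and $\ll$, may depend on $K,f,\alpha$ and on the initial term $a_0$ below. They never depend on $n$ or $x$.

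\subsection{Survival over the primes; main result}
Let $\pi_n(x)$ be the number of primes with $N\p\le x$ for which generation $n$ is not empty. Chebotarev's theorem describes $\pi_n(x)$ for fixed $n$. For applications, $n$ has to grow with $x$ as fast as possible.

\begin{thm}[Survival up to time $n$]\label{main}
There are $\kappa,C>0$ such that, for all large $x$,
\begin{equation}\label{eq:main}
\frac1C\cdot\frac{x}{n\log x}\le\pi_n(x)\le C\cdot\frac{x}{n\log x}
\end{equation}
in each of the following cases.

{\bf (i) Unconditional case:} $1\le n\le\kappa\log\log x$.

{\bf (ii) Under GRH:} $1\le n\le\kappa\log x$.
\end{thm}

For $a_0\in K$, let $\mathcal P$ be the set of primes dividing some nonzero term of the sequence $f^j(a_0)-\alpha$, $j\ge0$. Let $\mathcal P(x)$ count those of norm at most $x$.

\begin{cor}[Prime divisors]\label{div}
We have
\[
\mathcal P(x)\ll\frac{x}{\log x\,\log\log x}.
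\]
Under GRH,
\[
\mathcal P(x)\ll\frac{x}{(\log x)^2}\qquad\text{and}\qquad\sum_{\p\in\mathcal P}\frac1{N\p}<\infty.
\]
The same holds for the set of primes modulo which $\alpha$ is periodic.
\end{cor}

\begin{cor}[Integer sequences]\label{int}
The bounds on $\mathcal P$ in Corollary \ref{div} hold, without Assumption \ref{ass} being imposed, for
\begin{itemize}
\item[(a)] Sylvester's sequence $s_1=2$, $s_{j+1}=1+s_1\cdots s_j$;
\item[(b)] every sequence $f^j(a_0)-\alpha$ with $f=X^2+c$, where $a_0,\alpha,c\in\Z$ and $c\notin\{0,-1,-2\}$.
\end{itemize}
\end{cor}

\subsection{Motivation; heuristic interpretation}
Sylvester's sequence is what Euclid's argument produces when it is iterated, and it is an old question how many primes turn up as its divisors. Odoni \cite{O} computed the Galois groups of the iterates of $X^2-X+1$ and deduced the bound
\begin{equation}\label{odoni}
\mathcal P(x)\ll\frac{x}{\log x\,\log\log\log x}.
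\end{equation}
We are not aware of any later improvement.

Subsequent work widened the class of sequences. Stoll \cite{Sto} found the Galois groups for infinitely many $X^2+c$. Jones \cite{J} introduced a martingale argument which gives density zero, without a rate, for several families of quadratic polynomials; see also \cite{HJM}. For a general pair $(f,\alpha)$, it is expected that the Galois group has finite index in the automorphism group of the binary tree, but the known route to this uses the $abc$ conjecture \cite{GNT}. The recent papers \cite{FR,R} treat the group attached to a transcendental $\alpha$, and \cite{HB,Ju} study iterated images in one finite field. The point of Theorem \ref{main} is the rate and its range of validity.

To see what to expect, replace all quadratic residue symbols by independent fair coins. This gives the critical binary Galton--Watson process, which survives $n$ generations with probability about $2/n$. It describes the fixed points of a random automorphism of the binary tree (see \cite{AV}). Two obstacles separate this toy model from Theorem \ref{main}.

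\medskip
\underline{(a) The Galois group is unknown.}
The coins may be dependent. Engl\"ander and Peres \cite{EP} dealt with an inhomogeneous critical process in another setting, that of branching random walk among random obstacles, by extending the spine method of Lyons, Pemantle and Peres \cite{LPP}. Since the environment does not change the mean, the process can be size-biased. Survival then amounts to the spine being leftmost, and one only has to understand the bushes along the spine.

We take the same route, with the Galois group as the environment. Irreducibility makes the mean equal to one. We shall prove that the bushes have the same first two moments as in the toy model, even given everything below the end of the spine.

\medskip
\underline{(b) The splitting field is too large.}
Its degree can be $2^{2^n-1}$. Chebotarev's theorem then requires $n\ll\log\log\log x$, or $n\ll\log\log x$ under GRH, and this is the source of \eqref{odoni}.

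The event that the spine is leftmost involves whole bushes, so it does not avoid the difficulty. We use instead the square of a linear function of the population size, as in Selberg's sieve. Each such square costs only two extra lines of descent, and has mean at most $1/3$ along the spine. We use one for each doubling of time, in an induction on scales inspired by van der Hofstad and Holmes \cite{HH}. Since $1/3<1/2$, the resulting majorant has mean $O(1/n)$. It involves only number fields of degree $O(8^n)$.

\medskip
The lower bound in \eqref{eq:main} shows that nothing more can be extracted from survival in these ranges of $n$. Our unconditional bound just fails to give the convergence of $\sum1/N\p$, which we prove only under GRH. The random mapping heuristic suggests the much smaller order $x^{1/2+o(1)}$ for $\mathcal P(x)$, and this remains open.

\section{Some preliminary results}

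An affine change of variable alters $\pi_n(x)$ by $O(1)$. So from now on
\[
f(X)=X^2+c,\qquad c_j:=f^j(0),
\]
and the numbers $c_0,c_1,\dots$ are distinct.

\begin{lem}[Change of root]\label{root}
Fix $J\ge0$. If Theorem \ref{main} holds for $(K(w),f,w)$ whenever $f^J(w)=\alpha$, then it holds for $(K,f,\alpha)$.
\end{lem}

\begin{proof}
Choose one root $w$ of each distinct irreducible factor of $f^J(X)-\alpha$, and let $\pi_n^w$ be the counting function of $(K(w),f,w)$. For all but finitely many $\p$, the roots of $f^J(X)-\alpha$ in $\mathbb F_\p$ are the residues of these $w$ at the primes of $K(w)$ of relative degree one above $\p$. Each $K(w)$ has $O(\sqrt x)$ primes of higher relative degree and norm at most $x$. Hence
\[
\pi_{n+J}(x)\le\sum_w\pi^w_n(x)+O(1),\qquad
\pi_n^w(x)\le2^J\pi_{n+J}(x)+O(\sqrt x).
\]
This gives \eqref{eq:main} for $n>J$. For $n\le J$, use $\pi_{J+1}(x)\le\pi_n(x)\ll x/\log x$.
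\end{proof}

The number of factors of $f^n(X)-\alpha$ is nondecreasing in $n$, so it is constant from some $J$ on. By Capelli's lemma, every $f^n(X)-w$ is then irreducible over $K(w)$ when $f^J(w)=\alpha$. We may therefore assume that
\begin{equation}\label{stable}
f^n(X)-\alpha\ \text{ is irreducible over $K$ for every }n.
\end{equation}
In particular, $\alpha\ne c_j$ for $j\ge1$.

Let $T$ be the binary tree whose level $n$ consists of the roots of $f^n(X)-\alpha$ in $\overline K$. The children of $z$ are $\pm\sqrt{z-c}$. We write $|z|$ for the level of $z$ and $T_z$ for the subtree rooted at $z$. A vertex $y\in T_z$ is at {\it depth} $|y|-|z|$ below $z$.

Let $G$ be the image of $\operatorname{Gal}(\overline K/K)$ in $\operatorname{Aut}(T)$, and $G_z$ the stabilizer of $z$. By \eqref{stable}, $G$ is transitive on each level. We write $\E$ for expectation when $g\in G$ is Haar distributed. Let $Z_k(w)$ be the number of vertices at depth $k$ below $w$ which $g$ fixes, and put $Z_k:=Z_k(\alpha)$. By transitivity, $\E Z_k=1$.

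Fix an integer $t\ge1$ such that $tc$ and $t\alpha$ are algebraic integers. Since $(tz)^2=t\cdot tf(z)-t\cdot tc$, the number $tz$ is an algebraic integer for every $z\in T$. Call $\p$ {\it $s$-regular} if $\p\nmid2t$ and $c_j-\alpha$ is a unit at $\p$ for $1\le j\le s$.

\begin{lem}[Frobenius elements]\label{frob}
Only $O(2^s)$ primes are not $s$-regular. An $s$-regular prime $\p$ is unramified in the splitting field of $f^s(X)-\alpha$. For $n\le s$, the size of generation $n$ modulo $\p$ is $Z_n(\Fr_\p)$, where $\Fr_\p$ is a Frobenius element.
\end{lem}

\begin{proof}
The logarithmic height of $c_j-\alpha$ is $O(2^j)$, so this nonzero number is a unit at all but $O(2^j)$ primes. The derivative of $f^s$ is $2^s\prod_{0\le j<s}f^j(X)$. Hence $f^s(X)-\alpha$ has distinct roots modulo an $s$-regular prime, and Dedekind's theorem applies.
\end{proof}

The next lemma uses Siegel's theorem in the same way as \cite{J}.

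\begin{lem}[Odd valuations]\label{odd}
Let $S$ be a finite set of primes. For every large $n$, there is $\p\notin S$ at which $c_n-\alpha$ has odd valuation.
\end{lem}

\begin{proof}
We may assume that $S$ contains the primes dividing $t$. The elements of $K^*$ with even valuation everywhere outside $S$ form finitely many square classes. If the lemma fails, then for some $\delta\in K^*$, infinitely many $c_{n-2}$ are $X$-coordinates of $K$-points on $\delta Y^2=f^2(X)-\alpha$. These coordinates are distinct $S$-integers, and the quartic is squarefree. This contradicts Siegel's theorem.
\end{proof}

For a number field $L$, let $d_L$ be its degree, $\Delta_L$ its absolute discriminant and $\pi_L$ its prime ideal counting function. Let $\beta_L$ be the largest zero of $\zeta_L$ in $[1/2,1)$, or $1/2$ if there is none. We quote the following results.

\begin{lem}[Prime ideal theorem; \cite{LO}, Theorems 1.1, 1.3, 1.4, and \cite{St}]\label{pit}
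The following hold with absolute constants, including $\eta>0$.
\begin{itemize}
\item[(a)] If $\log x\ge10d_L(\log\Delta_L)^2$ and $x\ge2$, then
\[
\pi_L(x)-\Li(x)\ll x^{\beta_L}+x\exp\bigl(-\eta\sqrt{\log x/d_L}\bigr).
\]
\item[(b)] If $L\ne\Q$ is obtained from $\Q$ by a chain of normal extensions, then
\[
1-\beta_L\ge\eta\min\bigl(1/\log\Delta_L,\ \Delta_L^{-1/d_L}\bigr).
\]
\item[(c)] Under GRH, $\pi_L(x)-\Li(x)\ll\sqrt x\,(\log\Delta_L+d_L\log x)$ for $x\ge2$.
\end{itemize}
\end{lem}

\section{Further preparation: Flips, size-biasing and the spine}

An element {\it flips} a vertex if it fixes that vertex and exchanges its two children. It is {\it trivial on} $T_y$ if it fixes every vertex of $T_y$.

\subsection{Local flips}
Ramified primes provide flips whose effect on nearby vertices is under control.

\begin{lem}[Local flips]\label{local}
Put $D=11$. There is $i_0$ with the following property. Let $|w|\ge i_0$, let $a$ be at depth $\ell<D$ below $w$, and let $Y$ be the set of vertices outside $T_a$ at depth $D$ below $w$. Then some $\tau\in G$ flips $a$, fixes every $y\in Y$, and is trivial on $T_y$ for all $y\in Y$ with at most one exception.
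\end{lem}

\begin{proof}
By transitivity, it suffices to treat one vertex $a$ on each large level $i$. Let $S$ consist of the primes dividing $2t$ or one of the numbers $c_j-c_{j'}$, $0\le j<j'\le2D$. Take $\p\notin S$ at which $c_{i+1}-\alpha$ has odd valuation. Congruences are taken modulo a fixed prime $\PP$ of $\overline K$ above $\p$.

Choose a child $r(z)$ of each vertex $z$ on level $i$. Then
\[
\prod_{|z|=i}r(z)^2=\prod_{|z|=i}(z-c)=c_{i+1}-\alpha,
\]
so some $\sigma$ in the inertia group of $\PP$ changes the sign of $\prod r(z)$. Write $\sigma r(z)=\pm r(\sigma z)$. Along some cycle of $\sigma$ on level $i$, the product of these signs is $-1$. Hence a power $\tau$ of $\sigma$ flips a vertex $a$ of that cycle.

The element $\tau$ preserves residues, and the children of $z$ are congruent only if $z\equiv c$. Therefore $a\equiv c$, and
\begin{equation}\label{inert}
\text{if $\tau z=z$ and $z\not\equiv c$, then $\tau$ fixes the children of $z$.}
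\end{equation}

Let $w=f^\ell(a)$, so that $w\equiv c_{\ell+1}$. We claim that $a$ is the only vertex congruent to $c$ at depth less than $D$ below $w$. If $z\equiv c$ is at depth $j<D$, then $c_{j+1}\equiv c_{\ell+1}$, so $j=\ell$. If also $z\ne a$, the two children of the last common ancestor of $z$ and $a$ are congruent to the same $c_m$, with $1\le m\le\ell$. They are negatives of each other, so $c_m\equiv0=c_0$, which is impossible. The claim and \eqref{inert} show that $\tau$ fixes $Y$ pointwise.

The elements of $Y$ have distinct residues. Indeed, the last common ancestor of two congruent ones would be congruent to $c$, hence equal to $a$.

Suppose that $\tau$ is not trivial on $T_y$, where $y\in Y$. By \eqref{inert}, $T_y$ contains a vertex congruent to $c$. So $y\equiv c_j$ for some $j\ge1$, and $c_{j+D}\equiv c_{\ell+1}$. Thus $c_{\ell+1}$ is periodic modulo $\PP$. The choice of $S$ forces $j>D$, so $c_j$ is periodic too. As $f^D$ is injective on periodic residues, there is at most one such $y$.
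\end{proof}

Apply the lemma with $\ell=D-1,D-2,\dots,0$ in turn. This shows that, for $|w|\ge i_0$,
\begin{equation}\label{full}
G_w\text{ induces every automorphism of $T_w$ truncated at depth }11.
\end{equation}

\subsection{Flips that spare two subtrees}
Lemma \ref{local} says nothing about the action of $\tau$ far from $a$. We remove this action by taking commutators, a standard device for groups acting on trees (compare \cite{FR}).

\begin{prop}[Sparing two subtrees]\label{spare}
Let $|w_0|=i_0$, and let $a$ be at depth at least $4$ below $w_0$. Let $y_1,y_2\in T_{w_0}\setminus T_a$ have level at least $|a|+7$. Then some element of $G$ flips $a$ and is trivial on $T_{y_1}$ and $T_{y_2}$.
\end{prop}

\begin{proof}
For $w\in T_{w_0}$, let $R_w$ be the group of elements of $G_w$ which fix $T_{w_0}\setminus T_w$ pointwise. It is normal in $G_w$. Call $w$ {\it good} if some element of $R_w$ moves a grandchild of $w$. By \eqref{full}, $w_0$ is good.

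\medskip
{\it Step 1. Let $w$ be good, and let $a$ be at depth $\ell\in\{4,5,6,7\}$ below $w$. Let $y_1,y_2\notin T_a$ be at depth $11$ below $w$. Then some element of $R_w$ flips $a$ and is trivial on $T_{y_1}$ and $T_{y_2}$.}

In this step and the next, depths are measured from $w$. Let $h\in R_w$ move a grandchild of $w$, and let $b$ be a descendant of that grandchild at depth $\ell$. Take $\tau$ from Lemma \ref{local} for the vertex $b$, and set
\[
g_0:=\tau\cdot h\tau^{-1}h^{-1}\in R_w.
\]
The second factor fixes all vertices at depth $11$ outside $T_{hb}$, and $hb\ne b$. Hence $g_0$ flips $b$. Moreover, $g_0$ is trivial on $T_y$ for every $y$ at depth $11$ outside $T_b\cup T_{hb}$, with at most two exceptions.

Let $\rho$ be a uniformly random automorphism of the truncated tree in \eqref{full}, subject to $\rho a=b$. Each $\rho y_j$ is uniformly distributed on the vertices at depth $11$ of one of the subtrees hanging off the path from $w$ to $b$. Such a subtree has at least $2^{11-\ell}\ge16$ vertices at this depth. So $\rho y_j$ is one of the two exceptions with probability at most $1/8$. The subtree containing $hb$ has its root at depth at most $2$, so $\rho y_j\in T_{hb}$ with probability at most $2^{2-\ell}\le1/4$.

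Since $2(1/8+1/4)<1$, some $\rho$ avoids all these events. Lift it to $G_w$ by \eqref{full}. Then $\rho^{-1}g_0\rho$ is the required element.

\medskip
{\it Step 2. In the situation of Step 1, $a$ is good.}

Take $\tau'$ from Lemma \ref{local} for a child $a'$ of $a$. On $T_w\setminus T_a$, it moves only vertices of a single subtree $T_y$ rooted at depth $11$, if any. By Step 1, choose $g\in R_w$ which flips $a$ and is trivial on that subtree.

Both $g$ and $\tau'$ preserve $T_w\setminus T_a$, and there they have disjoint supports. So the commutator $\tau'\cdot g\tau'^{-1}g^{-1}$, which lies in $R_w$, belongs to $R_a$. Its second factor fixes the children of $a'$, because $\tau'$ fixes those of the sibling of $a'$. The commutator therefore flips $a'$, and $a$ is good.

\medskip
By induction, every vertex whose depth below $w_0$ is a multiple of $4$ is good. Given $a$ as in the proposition, choose a good ancestor $w$ between $4$ and $7$ levels above it. If $y_j\notin T_w$, then all of $R_w$ is trivial on $T_{y_j}$. Otherwise, replace $y_j$ by its ancestor at depth $11$ below $w$. Now apply Step 1.
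\end{proof}

We use Lemma \ref{root} once more, moving the root to level $i_0+4$. This preserves \eqref{stable}. From now on we may therefore assume:

\begin{itemize}
\item[$(\ast)$] For every $a\in T$, and all $y_1,y_2\notin T_a$ of level at least $|a|+7$, some element of $G$ flips $a$ and is trivial on $T_{y_1}$ and $T_{y_2}$.
\end{itemize}

\subsection{The size-biased tree and its bushes}
Let $|v|=n$. By transitivity, every bounded measurable class function $F$ satisfies
\begin{equation}\label{bias}
\E[Z_nF]=\E[F\mid gv=v].
\end{equation}
So the Haar measure of $G_v$ is the size-biased law.

\begin{defn*}[Spine and bushes]
Under this law, the path from the root to $v$ is the {\it spine}. The subtrees hanging off it are the {\it bushes}.
\end{defn*}

Unlike in \cite{LPP,EP}, the bushes need not be independent. The following lemma is all that we need to know about them.

\begin{lem}[Moments along the spine]\label{spine}
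Let $k\ge0$, and let $v$ be at depth $k+7$ below $w$. Conditionally on $gv=v$ and on the action of $g$ on $T_v$, the variable $Z_k(w)$ has mean $k+1$ and second moment $1+\frac32k(k+1)$.
\end{lem}

\begin{proof}
Let $H$ be the subgroup of elements trivial on $T_v$. The conditional law is uniform on a coset $\gamma H$ with $\gamma\in G_v$. Let $V$ be the set of vertices at depth $k$ below $w$, and let $\xi\in V$ be the one on the spine. The {\it shape} of $(u,u')\in V^2$ records the levels of the last common ancestors of the three pairs formed from $\xi,u,u'$. Both $\gamma$ and $H$ preserve shapes.

We claim that $H$ is transitive on the pairs of each shape. We match two such pairs one level at a time. Suppose that their first entries have the same ancestor $a$, and their second entries the same ancestor $b$, on a level $i<|\xi|$.

If $a$ is on the spine, the shape determines the ancestor of the first entry on level $i+1$. If not, apply $(\ast)$ with $y_1=v$, and with $y_2$ a deep descendant of $b$ when $b\ne a$. This gives an element of $H$ which flips $a$ and, when $b\ne a$, fixes the children of $b$. In either case the first entries can be matched on level $i+1$.

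If $b=a$, the shape now forces the second entries to match as well. If $b\ne a$, repeat the argument with $a$ and $b$ interchanged. This proves the claim.

If $O$ is an $H$-orbit preserved by $\gamma$, a uniform element of $\gamma H$ fixes each point of $O$ with probability $1/|O|$. Each shape thus contributes exactly one to the second moment, and each shape with $u=u'$ contributes one to the mean.

A vertex of $V$ is either $\xi$ or lies in one of $k$ bushes. This gives $k+1$ classes, and hence the mean. For pairs, there are $k(k+1)$ shapes with entries in different classes, and one shape $(\xi,\xi)$. There are $j$ shapes with both entries in the $j$th bush above $\xi$, for $1\le j\le k$. The total is $1+\frac32k(k+1)$.
\end{proof}

Averaging the statement about the mean and using \eqref{bias}, we obtain
\begin{equation}\label{second}
\E Z_n^2=\E[Z_{n+7}Z_n]=n+1.
\end{equation}
Here the first equality holds because both sides count orbits of a point stabilizer on level $n$, and both stabilizers contain $H$ and preserve the $n+1$ classes above.

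\subsection{A majorant for survival}
Put $k_j:=2^j-1$ and $n_j:=2^j-1+6j$, so that $n_0=0$ and $n_{j+1}=n_j+k_j+7$. Define functions on $G$ by $M_0(w):=\mathbf 1_{\{gw=w\}}$ and
\begin{equation}\label{M}
M_{j+1}(w):=2U+(1-U)^2\sum_vM_j(v),\qquad U:=\frac{2Z_{k_j}(w)}{3\cdot2^j}.
\end{equation}
The sum runs over the vertices $v$ at depth $k_j+7$ below $w$. Note that $M_j(w)$ vanishes unless $gw=w$, and then depends only on the action of $g$ on $T_w$.

To measure its complexity, call a finite rooted tree $\Theta$ a {\it pattern}. Let $\Omega_\Theta$ be the set of maps $\Theta\to T$, not necessarily injective, which send the root to the root and children to children. If $\Theta$ has $s$ edges, then $|\Omega_\Theta|=2^s$. Let $\chi_\Theta(g)$ be the number of fixed points of $g$ in $\Omega_\Theta$.

\begin{prop}[Spine sieve]\label{sieve}
The function $M_j:=M_j(\alpha)$ has the following properties.
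\begin{itemize}
\item[(a)] $M_j\ge0$, and $M_j\ge1$ whenever $Z_{n_j}>0$.
\item[(b)] $\E M_j\le8\cdot2^{-j}$.
\item[(c)] $M_j=\sum_\Theta\lambda_\Theta\chi_\Theta$, where each $\Theta$ has at most $3n_j$ edges and $\sum|\lambda_\Theta|\le5^j$.
\end{itemize}
\end{prop}

\begin{proof}
(a) We prove the statement for every $M_j(w)$, by induction. Nonnegativity is clear. If $Z_{n_{j+1}}(w)>0$, then $Z_{n_j}(v)>0$ for some $v$ in \eqref{M}. Hence
\[
M_{j+1}(w)\ge2U+(1-U)^2\ge1.
\]

(b) Write $k=k_j$. Under the conditioning of Lemma \ref{spine}, $U$ has mean $2/3$. Its second moment is at most $2/3$, because $1+\frac32k(k+1)\le\frac32(k+1)^2$. The conditional mean of $(1-U)^2$ is therefore at most $1/3$. The conditioning determines $M_j(v)$, so
\[
\E\bigl[(1-U)^2M_j(v)\bigr]\le\tfrac13\E M_j(v).
\]
Let $m_j:=\sup_i\sum_{|w|=i}\E M_j(w)$. Sum \eqref{M} over a level, and use $\sum_{|w|=i}Z_k(w)=Z_{i+k}$, which has mean one. We get
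\[
m_{j+1}\le\tfrac43\,2^{-j}+\tfrac13m_j,\qquad m_0=1.
\]
By induction, $m_j\le8\cdot2^{-j}$.

(c) The function $Z_k$ corresponds to a path with $k$ edges. Multiplication corresponds to joining patterns at the root. Summation over $v$ corresponds to attaching a pattern to the end of a path. So one application of \eqref{M} produces patterns with at most $2k_j+(k_j+7)+3n_j\le3n_{j+1}$ edges. The sum of the absolute values of the coefficients is at most $\frac43+(\frac53)^2\,5^j\le5^{j+1}$.
\end{proof}

\section{Proof of Theorem \ref{main} --- unconditional case}

Let $\sum^*$ denote summation over the $3n$-regular primes with $N\p\le x$. We take $\kappa$ so small that, in both cases of the theorem, $n\le\log x$ and only $O(\sqrt x)$ primes are not $3n$-regular. The analytic input is the estimate
\begin{equation}\label{equi}
{\sum}^*\chi_\Theta(\Fr_\p)=\E\chi_\Theta\cdot\Li(x)+O\Bigl(\frac{x}{(\log x)^6}\Bigr),
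\end{equation}
uniformly over the patterns with at most $3n$ edges.

Let us first see that \eqref{equi} implies \eqref{eq:main}. Choose $j$ with $n_j\le n<n_{j+1}$. Then $n/14<2^j\le n+1$, and so $5^j\ll(\log x)^3$. Survival up to $n$ implies survival up to $n_j$. By Lemma \ref{frob} and Proposition \ref{sieve},
\[
\pi_n(x)\le{\sum}^*M_j(\Fr_\p)+O(\sqrt x)\le\frac{112}{n}\Li(x)+O\Bigl(\frac{x}{(\log x)^3}\Bigr).
\]
This is the upper bound. For the lower bound, $Z_n$ and $Z_n^2$ are of the form $\chi_\Theta$, with at most $2n$ edges. The Cauchy--Schwarz inequality and \eqref{second} give
\[
\pi_n(x)\ge\frac{\bigl(\sum^*Z_n(\Fr_\p)\bigr)^2}{\sum^*Z_n(\Fr_\p)^2}=(1+o(1))\frac{\Li(x)}{n+1}.
\]

It remains to prove \eqref{equi}. Put $s=3n$. The set $\Omega_\Theta$ splits into $\E\chi_\Theta\le2^s$ orbits of $G$. Fix an orbit $O$, and let $L$ be the field generated over $K$ by the image of one map in $O$. It is obtained from $K$ by adjoining at most $s$ vertices, each after its parent. In particular, $d_L\le2^sd_K$.

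For an $s$-regular $\p$, the number of fixed points of $\Fr_\p$ in $O$ is the number of primes of $L$ of relative degree one above $\p$. Hence the contribution of $O$ to the left side of \eqref{equi} is
\begin{equation}\label{orbit}
\pi_L(x)+O\bigl(2^s(\sqrt x+2^s)\bigr).
\end{equation}

Next we bound the discriminant. Let $B\ge2$ exceed the absolute values of all conjugates of $\alpha$ and $c$. From $z^2=f(z)-c$ we see, by induction on the level, that $B$ bounds all conjugates of all vertices. Suppose that a field $L'$ contains the parent of $z$, but not $z$. Then the different of $L'(z)/L'$ divides $2tz$. So adjoining $z$ multiplies the root discriminant $\Delta_{L'}^{1/d_{L'}}$ by at most $2tB$.

The same reasoning applies to $\widetilde L=L\widetilde K$, where $\widetilde K$ is the normal closure of $K$ over $\Q$. The field $\widetilde L$ is obtained from $\Q$ by a chain of normal extensions. It is also normal over $L$, so $\zeta_{\widetilde L}/\zeta_L$ is entire by the Aramata--Brauer theorem. Thus $\beta_L\le\beta_{\widetilde L}$. Applying Lemma \ref{pit}(b) to $\widetilde L$, we find a constant $A\ge2$ such that
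\begin{equation}\label{field}
d_L\le A^s,\qquad\log\Delta_L\le A^s,\qquad1-\beta_L\ge A^{-s}.
\end{equation}
(The last bound is trivial if $\widetilde L=\Q$.)

Now choose $\kappa$ so that $n\le\kappa\log\log x$ implies $A^s\le(\log x)^{1/4}$. For large $x$, Lemma \ref{pit}(a) applies and gives
\[
\pi_L(x)-\Li(x)\ll x\exp\bigl(-(\log x)^{3/4}\bigr)+x\exp\bigl(-\eta(\log x)^{3/8}\bigr).
\]
Insert this in \eqref{orbit} and sum over the at most $2^s\le(\log x)^{1/4}$ orbits. This proves \eqref{equi}. $\qed$

\section{Proof of Theorem \ref{main} --- GRH case, and the corollaries}

Choose $\kappa$ so that $n\le\kappa\log x$ implies $A^s\le x^{1/10}$. By Lemma \ref{pit}(c) and \eqref{field},
\[
\pi_L(x)-\Li(x)\ll x^{3/5}\log x.
\]
There are at most $x^{1/10}$ orbits, so \eqref{orbit} gives \eqref{equi} with error $O(x^{7/10}\log x)$. We have already shown that \eqref{equi} implies \eqref{eq:main}. $\qed$

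\medskip
We now return to the original triple $(K,f,\alpha)$.

\begin{proof}[Proof of Corollary \ref{div}]
We may assume $\kappa\le1/2$. Take $n=\lfloor\kappa\log\log x\rfloor$, or $n=\lfloor\kappa\log x\rfloor$ under GRH. By the height bound used in Lemma \ref{frob}, the nonzero terms $f^j(a_0)-\alpha$ with $j<n$ have $O(2^n)=O(\sqrt x)$ prime divisors altogether.

Suppose that $\p$ divides a term with $j\ge n$, and that $\p$ is not one of the finitely many primes which were discarded or at which $a_0$ is not integral. Then $f^{j-n}(a_0)$ is a root of $f^n(X)-\alpha$ modulo $\p$. Hence
\[
\mathcal P(x)\le\pi_n(x)+O(\sqrt x),
\]
and Theorem \ref{main} gives both bounds. Partial summation gives the convergence under GRH. Finally, if $\alpha$ is periodic modulo $\p$, then no generation is empty, so these primes are also counted by $\pi_n(x)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{int}]
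(a) Here $f=X^2-X+1$, $\alpha=0$ and $a_0=2$. The critical orbit $1/2,3/4,13/16,\dots$ has growing denominators, so it is infinite. All iterates of $f$ are irreducible over $\Q$ by \cite{O}. Thus Assumption \ref{ass} holds.

(b) For these values of $c$, the numbers $|c_j|$ tend to infinity. Suppose first that $\alpha$ is not periodic. We check eventual stability by a $2$-adic argument, as in \cite{JL}.

Put $\phi=f^2$, so that $\phi(X)\equiv X^4\pmod2$. Then
\[
\phi^k(X+\alpha)-\alpha\equiv X^{4^k}\pmod 2.
\]
Every monic irreducible factor of the left side has an even constant term. So the number of factors is at most the $2$-adic valuation of $\phi^k(\alpha)-\alpha$. We have
\[
\phi(y)-\phi(z)=(y-z)(y+z)\bigl(f(y)+f(z)\bigr),
\]
so $\phi$ strictly contracts each residue class modulo $2$. The valuations of $\phi^{i+1}(\alpha)-\phi^i(\alpha)$ therefore increase strictly with $i$. Hence $\phi^k(\alpha)-\alpha$ has the same finite valuation as $\phi(\alpha)-\alpha$, for every $k\ge1$. Assumption \ref{ass} follows.

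Now suppose that $\alpha$ lies in a cycle $\mathcal C$. If $a_0$ has a finite orbit, then $\mathcal P$ is finite. Otherwise, given $p\in\mathcal P$, let $j$ be the first time at which $f^j(a_0)$ is congruent modulo $p$ to a point of $\mathcal C$. Only finitely many primes have $j=0$.

If $j\ge1$, then $f^j(a_0)\equiv f(\gamma)$ for some $\gamma\in\mathcal C$. By the minimality of $j$, we have $f^{j-1}(a_0)\equiv-\gamma$ and $-\gamma\notin\mathcal C$. The integer $-\gamma$ is not periodic, and it is not in the orbit of $a_0$. So, up to a finite set, $\mathcal P$ is covered by the sets of prime divisors for finitely many nonperiodic targets. These were treated above.
\end{proof}

\end{document}
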